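\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pee}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\GL}{GL}

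\begin{document}
\title[Ideal sheaves on fibered $3$-folds]
{Moduli spaces of ideal sheaves on fibered $3$-folds and the gonality of the fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \to S$ be a flat fibration of a smooth projective $3$-fold in curves. We prove that the moduli space of ideal sheaves with the invariants of $m \ge 2$ fibers and $n$ points is a relative Quot scheme over $S^{[m]}$ exactly when $n$ is less than the gonality of the fibration. For $n=1$, this extends the blow-up theorem of Katz, Li and Qin to fibrations with singular fibers, and corrects it in genus zero. For smooth fibrations, we determine which of these moduli spaces are smooth and, when $m \ge 6$ or $n \le 9$, which are irreducible.
\end{abstract}

\maketitle

\section{Introduction}

The Donaldson-Thomas invariants of a $3$-fold are integrals over moduli spaces of ideal sheaves of curves \cite{MNOP}. In the fiber classes of elliptic fibrations, many of these invariants have been computed \cite{EQ, Tod}. Much less is known about the moduli spaces themselves.

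Let $\mu: X \to S$ be a flat morphism with connected fibers from a smooth projective complex $3$-fold to a smooth projective surface. Let $g$ be the arithmetic genus of the fibers and $\beta$ their class. For $m, n \ge 0$, the moduli space
$$\fI_{m,n} = \fI_{m(1-g)+n}(X, m\beta)$$
parametrizes the closed subschemes $Z \subset X$ of dimension at most $1$ with $[Z] = m\beta$ and $\chi(\cO_Z) = m(1-g)+n$. The main theorem of Katz, Li and Qin \cite{KLQ}, which builds on \cite{Kat}, concerns a Zariski-locally trivial $\mu$ with smooth fibers. It states that $\fI_{m,1}$ is smooth and is the blow-up of $S^{[m]} \times X$ along the universal curve. Finding a global description for $n=2$ was left open there. For $m=1$ and such $\mu$, Li and Qin \cite[Sect.~3]{LQ} identified $\fI_{1,n}$ with a Quot scheme.

In this paper, $m$, $n$ and $\mu$ are arbitrary. Let $\fQ_{m,n}$ be the relative Quot scheme of length-$n$ quotients of the sheaves $\mu^*I_\xi$, $\xi \in S^{[m]}$. Taking kernels gives a morphism $\Phi: \fQ_{m,n} \to \fI_{m,n}$. In Definition~\ref{def_gon} we attach to $\mu$ an integer $\gamma$, which for smooth $\mu$ is the least gonality of a fiber.

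\begin{theorem} \label{intro_1}
The morphism $\Phi$ is a closed immersion.

{\rm (i)} If $n < \gamma$, then $\Phi$ is an isomorphism of schemes $\fQ_{m,n} \cong \fI_{m,n}$.

{\rm (ii)} If $n \ge \gamma$ and $m \ge 2$, then $\Phi$ is not surjective and $\fI_{m,n}$ is reducible.

{\rm (iii)} If $\gamma \ge 2$, for instance if $g \ge 1$ and the fibers are integral, then $\fI_{m,1}$ is smooth and is the blow-up of $S^{[m]} \times X$ along the universal curve.
\end{theorem}

By (iii), the theorem of \cite{KLQ} needs neither local triviality nor smooth fibers. By (ii), it does need $g \ge 1$ when $m \ge 2$, a hypothesis missing from its statement (see Remark~\ref{rmk_klq}). The correct description for $g=0$ is Proposition~\ref{genus0}.

Our second result shows how far the two conclusions of that theorem persist as $n$ grows. Let $X^{(n)}$ denote the symmetric product.

\begin{theorem} \label{intro_2}
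Assume that $\mu$ is smooth.

{\rm (i)} $\fI_{m,n}$ is smooth exactly in the following cases: $n=0$; $m=0$ and $n \le 3$; $m=n=1$; $n=1$ and $g \ge 1$.

{\rm (ii)} Let $m \ge 6$ or $n \le 9$. Then $\fI_{m,n}$ is irreducible if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $n < \gamma$ or $m \le 1$;
\item[(b)] $n \le 8$, or $n = 9$ and $m \le 9$.
\end{enumerate}
In that case, $(\fI_{m,n})_{\rm red}$ is a blow-up of $S^{[m]} \times X^{(n)}$.

{\rm (iii)} If $\gamma \ge 3$ or $m \le 1$, then $\fI_{m,2}$ is a normal Gorenstein variety of dimension $2m+6$ with rational singularities. For $m \ge 1$, its singular locus has codimension $5$.
\end{theorem}

In particular, for $m \ge 10$ the space $\fI_{m,n}$ is irreducible if and only if $n < \min(\gamma, 9)$. We do not settle irreducibility for all $m \le 5$ and $n \ge 10$; for $m=0$ this is the classical problem on the Hilbert scheme of points of a $3$-fold. We also do not prove reducedness for $n \ge 3$.

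Theorem~\ref{intro_1} is proved in Sect.~\ref{sect_quot}. The main difficulty is to remove the embedded points from $Z$ in a flat family over a non-reduced base. The key step is Lemma~\ref{key}, which shows that $R^1\mu_*(\omega_{X/S}|_Z)$ does this when $n<\gamma$. Theorem~\ref{intro_2} is proved in Sects.~\ref{sect_irr} and \ref{sect_two}. Part (ii) rests on a dimension estimate for commuting matrices, and uses theorems of Neubauer-Sethuraman and \v Sivic. In Sect.~\ref{sect_wall}, we find the additional components which appear at $n = \gamma$.

Several earlier works are related to ours. Quot schemes of the ideal of a fixed smooth curve are used in \cite{Ric}. For elliptic fibrations, the $\pi$-stable pairs in fiber classes are pulled back from the base \cite[proof of Proposition~6.8]{OS}. Chen and Nollet \cite{CN} detached embedded points of multiplicity at most $3$ from local complete intersections of codimension $2$. Almeida, Bignami, Jardim and Ricolfi \cite{ABJR} identified certain moduli spaces of rank-$2$ sheaves on $\Pee^3$ with relative Quot schemes by a different method, and proved for them an analogue of Theorem~\ref{intro_2}~(iii). The strategy of presenting a Quot scheme as a zero locus and bounding the dimensions of its strata is borrowed from \cite{ES, EL}.

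\section{\bf The moduli space $\fI_{m,n}$ and the Quot scheme}
\label{sect_quot}

\subsection{\bf The definitions of $\fQ_{m,n}$ and $\gamma$}
$\,$
\smallskip

All schemes are of finite type over $\C$, and $\Pee(\cdot)$ parametrizes quotients. Let $\mu: X \to S$ be as in the Introduction. Its base changes are also denoted by $\mu$. Its fibers are Gorenstein curves, possibly reducible or non-reduced.

Put $\omega = \omega_{X/S}$. By \cite[Proposition~7.6]{Kol}, $R^1\mu_*\omega \cong \cO_S$. Since the fibers are curves, $R^1\mu_*$ is right exact and commutes with every base change. So $h^1(\omega_F) = 1$ for every fiber $F$. It follows that the trace map $R^1\mu_*\omega \to \cO_S$ is an isomorphism, and that $\mu_*\omega$ is locally free with fibers $H^0(\omega_F)$.

For a coherent sheaf $G$ on $X$ of dimension at most $1$, put
$$\eps(G) = \chi(G) + \tfrac12 \, c_1(\omega) \cdot [G].$$
This is additive in exact sequences, and $\eps(\cO_F) = 0$. So $\fI_{m,n}$ is the part of the Hilbert scheme of $X$ where $[Z] = m\beta$ and $\eps(\cO_Z) = n$. For such $Z$, the set $\mu(Z)$ is finite since $\mu_*\beta = 0$.

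Let $\mathcal Z_m \subset S^{[m]} \times S$ be the universal subscheme, and let $\mathcal C_m = \mu^{-1}(\mathcal Z_m)$ be the universal curve. Define
$$\fQ_{m,n} = \Quot_{S^{[m]} \times X/S^{[m]}}(I_{\mathcal C_m}, n).$$
A $T$-point of $\fQ_{m,n}$ is the same as a pair $(\xi, Z) \in S^{[m]}(T) \times \fI_{m,n}(T)$ with $\mu^{-1}(\xi) \subset Z$, and $\Phi(\xi, Z) = Z$.

Let $\fU \subset \fI_{m,n}$ be the open set of smooth subschemes which meet no singular fiber. Its points are the disjoint unions of $m$ fibers and $n$ points. So $\fU$ is irreducible of dimension $2m+3n$, and lies in the image of $\Phi$.

\begin{definition} \label{def_gon}
The {\it gonality} $\gamma$ of $\mu$ is the least integer $d \ge 0$ such that some fiber $F$ contains a closed subscheme $D$ of one of the following types:
\begin{enumerate}
\item[(a)] $D$ is finite of length at most $d$, and $H^0(\omega_F) \to H^0(\omega|_D)$ is not surjective;
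\item[(b)] $\dim D = 1$, $D \ne F$, and $2\eps(\cO_D) \le d$.
\end{enumerate}
\end{definition}

Type (b) measures numerical connectedness in the sense of \cite{CFHR}, and does not occur in an integral fiber. If $F$ is smooth, the map in (a) fails to be surjective if and only if $h^0(\cO_F(D)) \ge 2$. So for smooth $\mu$, the number $\gamma$ is the least gonality of a fiber. If all fibers are integral and $g \ge 1$, then $\gamma \ge 2$, because $\omega_F$ is globally generated \cite[Theorem~1.6]{Ha2}.

\subsection{\bf A relation between $\fQ_{m,n}$ and $\fI_{m,n}$}
$\,$
\smallskip

For a closed subscheme $Z \subset T \times X$, the surjection
$$\cO_{T \times S} = R^1\mu_*\omega \longrightarrow R^1\mu_*(\omega|_Z)$$
defines a closed subscheme $\sigma(Z) \subset T \times S$. Its formation commutes with base change.

\begin{lemma} \label{sigma}
A closed subscheme $\xi \subset T \times S$ satisfies $\mu^{-1}(\xi) \subset Z$ if and only if $\xi \subset \sigma(Z)$.
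\end{lemma}
\begin{proof}
Let $Y = \mu^{-1}(\xi)$, and let $J \subset \cO_Y$ be the ideal of $Z \cap Y$. By base change, $\xi \subset \sigma(Z)$ if and only if the map $R^1\mu_*(J \otimes \omega) \to R^1\mu_*(\omega|_Y) = \cO_\xi$ is zero. Relative duality \cite{Kle} for the flat family of Gorenstein curves $Y \to \xi$ gives
$$\Hom_Y(J \otimes \omega, \omega|_Y) \cong \Hom_\xi \big(R^1\mu_*(J \otimes \omega), \cO_\xi \big).$$
Under this isomorphism, our map corresponds to the inclusion of $J \otimes \omega$. Hence it is zero if and only if $J = 0$.
\end{proof}

Fix a closed point $Z$ of $\fI_{m,n}$ and an affine open set $U = {\rm Spec}\, R \subset S$ containing $\mu(Z)$. Choose ideals $R = J_0 \supset \dots \supset J_N$ with $J_i/J_{i+1} \cong \cO_{s_i}$ for points $s_i \in U$, and with $\mu^*J_N \subset I_Z$. Let $G_i$ be the image of $\mu^*J_i$ in $\cO_Z$. Then
\begin{equation} \label{filt}
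G_i/G_{i+1} \cong \cO_{D_i}, \qquad \sum_i [D_i] = m\beta, \qquad \sum_i \eps(\cO_{D_i}) = n,
\end{equation}
where $D_i$ is a closed subscheme, possibly empty, of $F_i = \mu^{-1}(s_i)$.

\begin{lemma} \label{key}
If $n < \gamma$, then $H^0(\mu^{-1}(U), \omega) \to H^0(\omega|_Z)$ is surjective and $h^1(\omega|_Z) = m$.
\end{lemma}
\begin{proof}
Suppose that some $D_i$ is $1$-dimensional and different from $F_i$. Since $\cO_{F_i}$ is pure, $0 < H \cdot [D_i] < H \cdot \beta$ for an ample divisor $H$. By (\ref{filt}), there are then at least two such indices. Each has $\eps(\cO_{D_i}) > n/2$ because $n<\gamma$, and the other indices have $\eps(\cO_{D_i}) \ge 0$. This contradicts (\ref{filt}).

So $D_i = F_i$ for exactly $m$ indices, and the other $D_i$ are finite of total length $n$. In particular, every map $H^0(\omega_{F_i}) \to H^0(\omega|_{D_i})$ is surjective. Since $\mu_*\omega$ has fibers $H^0(\omega_F)$, the map
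\begin{equation} \label{key.1}
H^0(\mu^{-1}(U), \mu^*J_i \otimes \omega) \longrightarrow H^0(\omega_{F_i})
\end{equation}
is surjective too. Hence all the connecting homomorphisms of the sequences
\begin{equation} \label{key.2}
0 \to G_{i+1} \otimes \omega \to G_i \otimes \omega \to \omega|_{D_i} \to 0
\end{equation}
vanish, and $h^1(\omega|_Z) = \sum_i h^1(\omega|_{D_i}) = m$. Moreover, descending induction on $i$ shows that $H^0(\mu^{-1}(U), \mu^*J_i \otimes \omega) \to H^0(G_i \otimes \omega)$ is surjective. Now take $i=0$.
\end{proof}

\begin{theorem} \label{thm_iso}
The morphism $\Phi$ is a closed immersion. It is an isomorphism if $n < \gamma$.
\end{theorem}
\begin{proof}
Let $(\xi, Z) \in \fQ_{m,n}(T)$. By Lemma~\ref{sigma}, there is a surjection $\cO_{\sigma(Z)} \to \cO_\xi$. For a closed point $t \in T$, the scheme $\sigma(Z_t)$ has length at most $m$, since its inverse image lies in $Z_t$. So the surjection is an isomorphism over each $t$. As $\xi$ is flat over $T$, we get $\xi = \sigma(Z)$. Thus $\Phi$ is a proper monomorphism, that is, a closed immersion.

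Let $n<\gamma$. It remains to lift each $Z \in \fI_{m,n}(\Lambda)$, where $\Lambda$ is an Artin local $\C$-algebra. Let $Z_0$ be the closed fiber. By flatness, $R\Gamma(\omega|_Z)$ is represented, compatibly with base change, by a complex $d: K^0 \to K^1$ of finite free $\Lambda$-modules with $d \otimes \C = 0$. Sections of $\omega$ over $\mu^{-1}(U)$ restrict to $Z$. So by Lemma~\ref{key}, the map
$$\ker d = H^0(\omega|_Z) \longrightarrow H^0(\omega|_{Z_0}) = K^0 \otimes \C$$
is surjective. By Nakayama's lemma, $d = 0$. Hence $H^0(\cO_{\sigma(Z)}) = H^1(\omega|_Z) = K^1$ is free, and its rank is $m$ by Lemma~\ref{key}. Therefore $\sigma(Z) \in S^{[m]}(\Lambda)$, and $(\sigma(Z), Z)$ is the required lift.
\end{proof}

From now on, we regard $\fQ_{m,n}$ as a closed subscheme of $\fI_{m,n}$. The next proof is a variant of Ferrand's construction of double curves.

\begin{proposition} \label{sharp}
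If $m \ge 2$ and $n \ge \gamma$, then $\Phi$ is not surjective and $\fI_{m,n}$ is reducible.
\end{proposition}
\begin{proof}
Take $D \subset F = \mu^{-1}(s)$ as in Definition~\ref{def_gon} with $d = \gamma$, and let $I_D \subset \cO_F$ be its ideal. For a subsheaf $K$ of $\mu^*(\mathfrak m_s/\mathfrak m_s^2) \cong \cO_F^{\oplus 2}$, let $Z_K$ be defined by the inverse image of $K$ in $\mu^*\mathfrak m_s$. Then $[Z_K] = 3\beta - [K]$ and $\eps(\cO_{Z_K}) = -\eps(K)$. Moreover, $Z_K$ contains $\mu^{-1}(\xi)$ for some $\xi$ of length $2$ if and only if $K \subset \cO_F \otimes \ell$ for some line $\ell \subset \C^2$.

In case (a), Serre duality gives $\dim \Hom(I_D, \cO_F) = h^1(I_D \otimes \omega) \ge 2$. Choose $\varphi: I_D \to \cO_F$ linearly independent of the inclusion $\iota$, and let $K$ be the image of $(\iota, \varphi)$. Then $-\eps(K)$ is the length of $D$.

In case (b), we may assume that $\cO_D$ is pure, since removing torsion lowers $\eps$. The ideal $I' = \mathcal Hom(\cO_D, \cO_F) \cong \omega_D \otimes \omega^{-1}$ has $[I'] = [D]$, and $\eps(I') = -\eps(\cO_D)$ by Serre duality. Put $K = I_D \oplus I'$. Both summands are nonzero, and $-\eps(K) = 2\eps(\cO_D)$.

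In both cases, $[Z_K] = 2\beta$, $\eps(\cO_{Z_K}) \le n$, and $K$ lies in no $\cO_F \otimes \ell$. Adding to $Z_K$ disjoint fibers and points, we obtain a point of $\fI_{m,n} \setminus \fQ_{m,n}$. So $\fQ_{m,n}$ is a proper closed subset containing the nonempty open set $\fU$, and $\fI_{m,n}$ is reducible.
\end{proof}

\begin{remark} \label{rmk_klq}
Let $X = S \times \Pee^1$. Let $x, y$ be local parameters at a point of $S$, and $u, v$ homogeneous coordinates on $\Pee^1$. The ideal $(x^2, xy, y^2, ux - vy)$ defines a double line $Z$ without embedded points and with $\chi(\cO_Z) = 3$. So $Z \in \fI_{2,1} \setminus \fQ_{2,1}$, and $\fI_{2,1}$ is reducible. It is therefore not a blow-up of $S^{[2]} \times X$.
\end{remark}

For $m=1$, no bound on $n$ is needed. When $\mu$ is locally trivial, this is stated in \cite[Sect.~3]{LQ}.

\begin{proposition} \label{m1}
If $\mu$ is smooth and $m \le 1$, then $\Phi$ is an isomorphism for every $n$.
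\end{proposition}
\begin{proof}
The case $m=0$ is trivial. Let $Z \in \fI_{1,n}(\Lambda)$ with $\Lambda$ Artin local. Its closed fiber consists of a fiber $F = \mu^{-1}(s)$ and of isolated or embedded points. Let $F^\circ \subset F$ be the complement of the embedded points, and $Z^\circ \subset Z$ the corresponding open subscheme. Let $x, y$ be local parameters at $s$.

We claim that $x|_{Z^\circ} \in \Lambda$. This is clear if $\Lambda = \C$. Otherwise, take $0 \ne \tau \in \Lambda$ killed by the maximal ideal. By induction on the length of $\Lambda$, we have $x|_{Z^\circ} = a + \tau f$ with $a \in \Lambda$ and $f \in \cO(F^\circ)$. Let $p \in F$, and complete $x,y$ to local parameters $x,y,z$ at $p$. The $\Lambda[[z]]$-module $M = \widehat \cO_{Z,p}$ is finite and $\Lambda$-flat, so it has a finite free resolution. Hence multiplication by $x$ on $M$ has a trace in $\Lambda[[z]]$. Since $M[1/z] = \Lambda((z))$, this trace equals $a + \tau f$. So $f$ is regular on all of $F$, hence constant. This proves the claim.

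The same holds for $y$. So $Z^\circ \subset \mu^{-1}(\xi)$ for some $\xi \in S(\Lambda)$, and by flatness the two schemes agree along $F^\circ$. Since $\mu^{-1}(\xi)$ has no embedded points, it is contained in $Z$.
\end{proof}

\subsection{\bf Applications}
$\,$
\smallskip

Let $\mathcal W$ be a flat family of length-$k$ sheaves on $S$ parametrized by a scheme $T$. Let $\fS_m(\mathcal W)$ be the space of triples $(t, \xi, \phi)$, where $t \in T$, $\xi \in S^{[m]}$, and $\phi: I_\xi \to \mathcal W_t$ is a surjection.

\begin{lemma} \label{surj}
$\fS_m(\mathcal W)$ is a scheme, possibly empty, which is smooth over $T$ of relative dimension $2m+k$.
\end{lemma}
\begin{proof}
The ideal $I_{\mathcal Z_m}$ has a resolution by two vector bundles, of ranks $r$ and $r+1$ for some $r$. So $\fS_m(\mathcal W)$ is locally defined by $rk$ equations in a vector bundle of rank $(r+1)k$ over $T \times S^{[m]}$. It suffices to show that the tangent spaces of its fibers over $T$ have dimension $2m+k$.

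Work on an affine open set ${\rm Spec}\, R$ containing $\xi$ and the support of $W = \mathcal W_t$, and put $I = I_\xi$. The obstruction to extending $\phi$ along a tangent vector of $S^{[m]}$ is given by the composition
$$\Hom(I, R/I) \to \Ext^1(I, I) \to \Ext^1(I, W).$$
The second map is surjective because $\Ext^1(I, \cdot)$ is right exact. For the same reason, $\Ext^1(I, R/I) = \Ext^1(I,R) \otimes R/I$. As $\Ext^1(I,R) = \Ext^2(R/I,R)$ is killed by $I$, the map $\Ext^1(I,R) \to \Ext^1(I,R/I)$ is injective. So the first map is surjective as well. The tangent space therefore has dimension
$$2m + \dim \Hom(I,W) - \dim \Ext^1(I,W) = 2m+k. \qedhere$$
\end{proof}

Fix distinct points $s_i \in S$, and apply Lemma~\ref{surj} to $W = \bigoplus_i \cO_{s_i}^{\oplus (r_i+1)}$. Since ${\rm Aut}(W)$ acts freely on $\fS_m(W)$, we obtain
\begin{equation} \label{gens}
\dim \{ \xi \in S^{[m]} \mid \dim (I_\xi \otimes \cO_{s_i}) \ge r_i+1 \text{ for all } i \} \le 2m - \sum_i r_i(r_i+1).
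\end{equation}

\begin{theorem} \label{thm_blowup}
The scheme $\fQ_{m,1}$ is smooth, and is the blow-up of $S^{[m]} \times X$ along $\mathcal C_m$. If $\gamma \ge 2$, the same holds for $\fI_{m,1}$.
\end{theorem}
\begin{proof}
We have $\fQ_{m,1} = \Pee(I_{\mathcal C_m}) = \Pee(I_{\mathcal Z_m}) \times_S X$. By \cite{ES}, $\Pee(I_{\mathcal Z_m})$ is the blow-up of $S^{[m]} \times S$ along $\mathcal Z_m$. As in \cite{KLQ}, flat base change gives the assertion about the blow-up. Next, let $\Delta \subset S \times S$ be the diagonal. Then $\fS_m(\cO_\Delta)$ is a $\C^*$-bundle over $\Pee(I_{\mathcal Z_m})$. By Lemma~\ref{surj}, $\Pee(I_{\mathcal Z_m})$ is smooth over $S$. So $\fQ_{m,1}$ is smooth over $X$. The last assertion follows from Theorem~\ref{thm_iso}.
\end{proof}

This completes the proof of Theorem~\ref{intro_1}.

\begin{corollary}
Let $e(\cdot) \in \Z[s,t]$ be the virtual Hodge polynomial. If $\gamma \ge 2$, then
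$$\sum_{m \ge 0} e(\fI_{m,1}) q^m = \frac{e(X)}{1-stq} \sum_{m \ge 0} e(S^{[m]}) q^m.$$
\end{corollary}
\begin{proof}
Let $H_k$ be the punctual Hilbert scheme of length $k$ in the plane, and $H'_k$ the punctual nested Hilbert scheme of lengths $k$ and $k+1$. The corresponding families over $S$ are Zariski-locally trivial. Let $Y_j \subset S^{[j]} \times X$ be the complement of $\mathcal C_j$. Stratifying by the length of $\xi$ at the image of the point of $X$, we get
$$e(\fI_{m,1}) = \sum_k e(Y_{m-k})e(H_k'), \qquad e(S^{[m]} \times X) = \sum_k e(Y_{m-k})e(H_k).$$
So the ratio of the two generating series is $\sum e(H_k')q^k / \sum e(H_k)q^k$. The same argument identifies this with the ratio of the series for $S^{[m,m+1]}$ and $S^{[m]} \times S$, which is $1/(1-stq)$ by \cite[p.~485]{Che}.
\end{proof}

\section{\bf The irreducibility of $\fI_{m,n}$}
\label{sect_irr}

\begin{assumption}
In the rest of the paper, $\mu$ is smooth.
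\end{assumption}

\subsection{\bf An estimate for commuting matrices}
$\,$
\smallskip

Let $C(3,n)$ be the scheme of commuting triples of complex $n \times n$ matrices. We use two known theorems (see \cite{NgS} for their history).
\begin{enumerate}
\item[(C1)] For $n \le 10$, $C(3,n)$ is irreducible, of dimension $n^2+2n$ (see \cite{Si3} and the references there).
\item[(C2)] If a nilpotent matrix has at most three Jordan blocks, then the variety of commuting pairs in its centralizer is irreducible (\cite[Corollary~10]{NS}, \cite[Theorem~12]{Si2}).
\end{enumerate}

For a constructible set $Y$ stable under an algebraic group $G$, let $Y_j$ be the union of the $j$-dimensional orbits. The {\it modality} is $\md(G,Y) = \max_j (\dim Y_j - j)$. It does not increase when $Y$ shrinks or $G$ grows, and it is at most $d$ if a $d$-dimensional family meets every orbit. If $Y$ lies in a linear representation, then
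\begin{equation} \label{mod.1}
\md(G,Y) = \dim \{ (y, \theta) \in Y \times {\rm Lie}(G) \mid \theta \cdot y = 0\} - \dim G.
\end{equation}
If $G_1 \times G_2$ acts on $Y$, and $\rho: Y \to Y'$ is $G_1$-equivariant and $G_2$-invariant, then
\begin{equation} \label{mod.2}
\md(G_1 \times G_2, Y) \le \md(G_1, Y') + \max_{y'} \md(G_2, \rho^{-1}(y')).
\end{equation}
Indeed, the orbit of $y$ has dimension at least $\dim G_1\rho(y) + \dim G_2 y$.

Let $\mathcal N_{n,k}$ be the variety of quadruples $(A,B,C,W)$, where $(A,B,C) \in C(3,n)$, the matrices $A$ and $B$ are nilpotent, and $W \subset \C^n$ is a $k$-dimensional subspace preserved by $A$ and $B$.

\begin{proposition} \label{matrix}
Let $2 \le n \le 9$, and let $\mathcal N$ be an irreducible component of $\mathcal N_{n,k}$. Then
$$\dim \mathcal N - n^2 + k \le 3n-3,$$
unless $(n,k) = (9,5)$ and $A=B=0$ on $\mathcal N$.
\end{proposition}
\begin{proof}
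The component $\mathcal N$ is stable under conjugation and under the action of $\GL_2$ on $(A,B)$. If $A = 0$ on $\mathcal N$, then also $B=0$. In that case the left side is $k(n+1-k)$, and the assertion is immediate.

Otherwise, let $\lambda$ be the Jordan type of $A$ at a general point of $\mathcal N$, and $\lambda'$ the dual partition. Fix $A$ of type $\lambda$, and let $G \subset \GL_n$ be its centralizer. Let $\mathcal B$ be the set of matrices $B$ commuting with $A$ such that
\begin{equation} \label{rank}
\rk (A+tB)^j \le \rk A^j \qquad \text{for all } t \in \C, \ j \ge 1.
\end{equation}
Such a $B$ is nilpotent. By the $\GL_2$-invariance, every point of $\mathcal N$ over $A$ has $B \in \mathcal B$.

\medskip\noindent
{\it Step 1: reduction to a bound on the modality.}
The $A$-invariant subspaces of Jordan type $\nu$ are the images of injective homomorphisms from a fixed module of type $\nu$. They form a variety of dimension at most $\sum \nu_i'\lambda_i' - \sum (\nu_i')^2$. Adding $k = \sum \nu_i'$, we get
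$$\sum_i \nu_i'(\lambda_i' + 1 - \nu_i') \le n + h, \qquad \text{where } h = \sum_{i=1}^{\lambda_1} \left\lfloor \frac{(\lambda_i'-1)^2}{4} \right\rfloor.$$
The conjugacy class of $A$ has dimension $n^2 - \dim G$. So by (\ref{mod.1}), it suffices to prove
\begin{equation} \label{goal}
\md(G, \mathcal B) + h \le 2n-3.
\end{equation}

\medskip\noindent
{\it Step 2: splitting off the blocks of size $1$.}
Suppose that $\lambda$ has $a$ parts equal to $1$ and $b \ge 1$ larger parts, so that $n \ge a+2b$. Write $\C^n = V' \oplus V_1$, where $V_1$ is the sum of the blocks of size $1$ and $V'$ is the sum of the others. Let $G'$ be the centralizer of $A' = A|_{V'}$.

Let $B \in \mathcal B$. By (\ref{rank}) for $j=1$, $B$ maps $\ker A$ into ${\rm im}\, A$. So $B$ is given by a matrix $B'$ commuting with $A'$ and by two maps $V_1 \to \ker A'$ and $V'/A'V' \to V_1$. These two maps lie in the radical of the algebra of matrices commuting with $A$. Hence $B'$ is nilpotent.

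Assume that $b \le 3$. By (C2), the commuting pairs $(B',C')$ in ${\rm Lie}(G')$ form an irreducible variety. Its dimension is $\dim G' + n-a$, as one sees on the open set where $B'$ has a cyclic vector. It is the product of $\C$ and the subvariety ${\rm tr}\, B' = 0$, which is therefore irreducible. If $b \ge 2$, this subvariety contains pairs with $B'$ not nilpotent. So by (\ref{mod.1}),
\begin{equation} \label{nilp}
\md(G', \{B' \text{ nilpotent}\}) \le n - a - \min(b,2).
\end{equation}

The remaining data are $b$ vectors and $b$ covectors of $V_1$. The endomorphisms of $V_1$ of corank $c$ form a variety of dimension $a^2-c^2$, and each kills a $2bc$-dimensional space of such data. So (\ref{mod.1}) and (\ref{mod.2}), applied to $G' \times \GL(V_1)$, give
$$\md(G, \mathcal B) \le n + \delta, \qquad \delta = \max_{0 \le c \le a} c(2b-c) - a - \min(b,2).$$
Thus (\ref{goal}) holds if $\delta + h \le n-3$. For $b \le 2$, the values of $\delta+h$ are
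$$
\begin{array}{c|rrrrrrrr}
a & 0&1&2&3&4&5&6&7 \\ \hline
b=1 & -1&-1&-1&-1&0&1&3&5 \\
b=2 & -2&1&2&3&4&6&&
\end{array}
$$
and each is at most $a+2b-3 \le n-3$. If $(a,b) = (0,3)$, then $\delta+h \le 1$, which suffices. If $(a,b) = (1,3)$, then $\delta + h = 5$, which suffices for $n \ge 8$. The partitions not yet covered are
$$(2^3,1), \ (2^3,1^2), \ (2^3,1^3), \ (2^4), \ (2^4,1), \ (3,2^3), \ (3,2^2,1^2).$$

\medskip\noindent
{\it Step 3: the five partitions with $\lambda_1 = 2$.}
Here $n \ge 7$ and $h \le 7$. By (\ref{rank}), the pair $(A,B)$ defines a module over $\C[x,y]/(x,y)^2$. By Kronecker's classification of matrix pencils, there are finitely many indecomposable modules of each odd length, and a one-parameter family of each even length. So $\md(G,\mathcal B) \le \lfloor n/2 \rfloor \le 4$, and (\ref{goal}) holds.

\medskip\noindent
{\it Step 4: the two partitions with $\lambda_1 = 3$.}
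Write $\C^9 = \langle e, Ae, A^2e \rangle \oplus V_2 \oplus AV_2 \oplus V_1$. For $f \in V_2$ and $u \in V_1$, a matrix $B \in \mathcal B$ has the form
\begin{align*}
Be &= \alpha_1 Ae + \alpha_2 A^2e + v_0 + Av_1 + w, \\
Bf &= \phi_0(f) Ae + \phi_1(f) A^2e + M_0f + AM_1f + qf, \\
Bu &= \psi(u) A^2e + Apu.
\end{align*}
Here $v_i \in V_2$, $\phi_i \in V_2^*$, $M_i \in {\rm End}(V_2)$, $w \in V_1$, $\psi \in V_1^*$, $q: V_2 \to V_1$ and $p: V_1 \to V_2$. Let $\pi_1$ be the coefficient of $A^2e$, and $\pi_2$ the projection to $AV_2 \cong V_2$. Since $P = (A+tB)^2$ has rank at most $1$,
$$\pi_1(Pe) \, \pi_2(Pf) = \pi_1(Pf) \, \pi_2(Pe).$$
The coefficient of $t$ gives $M_0 = 0$. The coefficient of $t^2$ then gives
\begin{equation} \label{pq}
pqf = 3\phi_0(f) v_0 \qquad \text{for all } f \in V_2.
\end{equation}

Let $\lambda = (3,2^3)$, so that $h=4$ and $V_1 = 0$. By (\ref{pq}), $v_0=0$ or $\phi_0=0$. In either case, $B$ lies in a representation of $\GL(V_2) = \GL_3$ which is the sum of $\C^2$, the adjoint representation, and three copies of $V_2$ or $V_2^*$. Let $\theta \in \mathfrak{gl}_3$ have corank $c$ and a centralizer of dimension $d$. It kills a subspace of dimension $2+d+3c$, and its conjugacy class has dimension $9-d$. The classes of corank $c$ depend on at most $3-c$ parameters. By (\ref{mod.1}), $\md(G,\mathcal B) \le \max_{c \le 3} (5+2c) = 11$, and (\ref{goal}) holds.

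Let $\lambda = (3,2^2,1^2)$, so that $h=5$. The bound (\ref{nilp}) is $5$, and $B'$ determines $pq$ by (\ref{pq}). By (\ref{mod.2}), it suffices to show that $\GL(V_1) = \GL_2$ has modality at most $5$ on the set of $(p,q,w,\psi)$ with $pq$ fixed. The orbit of $(p,q)$ is determined by $pq$, $\ker q$ and ${\rm im}\, p$. If $pq \ne 0$, there are finitely many such orbits. The orbits with $p=0$ or $q=0$ depend on at most one parameter. Since $(w,\psi)$ adds four parameters, these cases give at most $5$.

There remains the case where $pq=0$ and $p,q$ both have rank $1$. These quadruples form an irreducible variety of dimension $9$. The stabilizer of $(p,q)$ is a one-dimensional unipotent group which moves a general $w$. So the general orbit has dimension $4$, and every orbit has dimension at least $3$. The modality is again at most $5$.
\end{proof}

\subsection{\bf The irreducible moduli spaces}
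\label{subsect_irr}
$\,$
\smallskip

Let $\mathfrak M_n$ be the scheme of length-$n$ sheaves $V$ on $X$ together with a basis of $H^0(V)$. Given $V$, choose holomorphic functions $x,y$ which embed a neighborhood of $\mu(\Supp V)$ in $\C^2$. Choose $z$ such that $(x,y,z)$ embeds a neighborhood of $\Supp V$ in $\C^3$. The actions of $x,y,z$ identify a neighborhood of $V$ in $\mathfrak M_n$ with an analytic open subset of $C(3,n)$.

We write a point of $\fQ_{m,n}$ as $\mu^*I_\xi \to V$, and let $W$ be the image of the adjoint map $I_\xi \to \mu_*V$. In the coordinates above, $W$ is preserved by the first two matrices.

\begin{theorem} \label{thm_irr}
{\rm (i)} $\fQ_{m,n}$ is irreducible if $n \le 8$, or if $n=9$ and $m \le 9$.

{\rm (ii)} $\fQ_{m,n}$ is reducible if $m \ge 10$ and $n \ge 9$, or if $m \ge 6$ and $n \ge 10$.
\end{theorem}
\begin{proof}
(i) Let $H \subset S^{[m]}$ and $U \subset S$ be affine open sets. Over $H \times U$, choose a surjection $\cO^{\oplus (r+1)} \to I_{\mathcal Z_m}$. Its kernel is locally free of rank $r$. So $\fQ_{m,n}$ is locally defined by $rn$ equations in $H \times \Quot_X(\cO_X^{\oplus (r+1)}, n)$. By (C1), this Quot scheme has pure dimension $2n + (r+1)n$. Hence every component of $\fQ_{m,n}$ has dimension at least $2m+3n$. It suffices to find an irreducible open subset whose complement has smaller dimension.

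Consider the locus where $\mu_*V$ has lengths $n_1, \dots, n_l$ at $l$ distinct points, and $W$ has lengths $k_1, \dots, k_l$ there. The pairs $(V,W)$ of this type, with $V \in \mathfrak M_n$, are obtained by choosing the $l$ points, a decomposition of $\C^n$ into summands of dimensions $n_i$, and a point of $\mathcal N_{n_i,k_i}$ for each summand. So they form a set of dimension at most
$$2l + \Big(n^2 - \sum_i n_i^2\Big) + \sum_i \dim \mathcal N_{n_i,k_i}.$$
For a fixed pair, the surjections $I_\xi \to W$ depend on at most $2m + \sum k_i$ parameters by Lemma~\ref{surj}. Forgetting the basis, we see that our locus has dimension at most
\begin{equation} \label{strata}
2m + \sum_i \big( 2 + \dim \mathcal N_{n_i,k_i} - n_i^2 + k_i \big).
\end{equation}
The exceptional component in Proposition~\ref{matrix} may be omitted here. Indeed, it requires $n = 9$ and a surjection $I_\xi \to \cO_s^{\oplus 5}$, which forces $m \ge 10$ by (\ref{gens}). So the $i$-th summand is at most $3$ if $n_i=1$, and at most $3n_i-1$ if $n_i \ge 2$. Thus (\ref{strata}) is less than $2m+3n$ unless $\mu_*V$ is supported at $n$ distinct points $s_i$.

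In the latter case, let $\dim (I_\xi \otimes \cO_{s_i}) = r_i+1$. By (\ref{gens}), the locus with given $r_i$ has dimension at most
$$3n + 2m - \sum_i r_i(r_i+1) + \sum_i r_i.$$
This is less than $2m+3n$ unless no $s_i$ lies in $\xi$. The locus that remains is open and irreducible.

(ii) Let $r=4$ in the first case and $r=3$ in the second. Let $\xi$ consist of the subscheme defined by $\mathfrak m_s^r$ and of $m - r(r+1)/2$ further points. Choose $n$ distinct points of $\mu^{-1}(s)$, and at each of them a length-$1$ quotient of $\mu^*I_\xi$. This gives a family in $\fQ_{m,n} \setminus \fU$ of dimension
$$2 + 2m - r(r+1) + (r+1)n.$$
This equals $(2m+3n) + 2(n-9)$ if $r=4$, and $(2m+3n) + (n-10)$ if $r=3$. So the family is not contained in the closure of $\fU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_2}~(ii)]
If (a) fails, then $\fI_{m,n}$ is reducible by Proposition~\ref{sharp}. If (a) holds, then $\fI_{m,n} = \fQ_{m,n}$ by Theorem~\ref{thm_iso} and Proposition~\ref{m1}, and we apply Theorem~\ref{thm_irr}. In the irreducible case, $\xi$ and the cycle of $V$ define a projective birational morphism $(\fQ_{m,n})_{\rm red} \to S^{[m]} \times X^{(n)}$. It is a blow-up by \cite[Theorem~II.7.17]{Ha1}.
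\end{proof}

\begin{remark}
For $n \ge 78$, there are non-smoothable subschemes of length $n$ in $X$ \cite{Iar}. Adding disjoint fibers shows that $\fI_{m,n}$ is then reducible for every $m$. So the cases not decided here all have $m \le 5$ and $10 \le n \le 77$. If $g \le 18$, then $\gamma \le \lfloor (g+3)/2 \rfloor \le 10$, and our results decide every case with $m \ge 2$.
\end{remark}

\section{\bf The moduli space $\fI_{m,2}$}
\label{sect_two}

The singular points of type (1) below were found, for smooth curves, in \cite[Sect.~3]{KLQ}. We show that there is exactly one other type.

\begin{proposition} \label{two}
$\fQ_{m,2}$ is a normal Gorenstein variety of dimension $2m+6$ with rational singularities. A point $\mu^*I_\xi \to V$ is singular if and only if one of the following holds:
\begin{enumerate}
\item $V \cong \cO_p \oplus \cO_p$ for a point $p \in X$;
\item $W \cong \cO_s$, and the ideal $\ker(I_\xi \to W)$ needs at least three generators at $s$.
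\end{enumerate}
For $m \ge 1$, the singular locus is nonempty of pure codimension $5$.
\end{proposition}
\begin{proof}
Irreducibility and the dimension follow from Theorem~\ref{thm_irr}. Points of type (1) exist for all $m \ge 1$. The other assertions may be checked after a smooth base change.

Suppose that $W$ has length $2$. This is an open condition. After choosing a basis of $H^0(V)$, this open set becomes smooth over $\mathfrak M_2$ by Lemma~\ref{surj}. Splitting off the traces gives $C(3,2) \cong \C^3 \times Y$, where $Y$ is defined by the $2 \times 2$ minors of a generic $3 \times 3$ matrix. So $Y$ is the cone over the Segre variety $\Pee^2 \times \Pee^2$. It is a normal Gorenstein $5$-fold with an isolated rational singularity, and its vertex corresponds to (1).

Suppose that $W \cong \cO_s$. Then $V \cong \cO_D$ for a length-$2$ subscheme $D \subset \mu^{-1}(s)$. If $s \notin \xi$, then $\fQ_{m,2}$ is locally $S^{[m]} \times X^{[2]}$, which is smooth. So let $s \in \xi$. Take coordinates as in Subsect.~\ref{subsect_irr}, with $x,y$ centered at $s$. Near $(\xi,s)$, present $I_{\mathcal Z_m}$ by an $(r+1) \times r$ matrix $M$. We may assume that the generators $f_0, f_1, \dots, f_r$ of $I_\xi$ map to $1, 0, \dots, 0$ in $W$.

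Let $E$ run over the small $(r+1) \times r$ matrices of affine-linear functions of $x,y$. By the Hilbert-Burch theorem, $M+E$ presents the ideals of a flat family of subschemes near $s$. Keeping the part away from $s$ unchanged, we obtain a map of germs $S^{[m]} \times \{E\} \to S^{[m]}$. It is smooth, being the identity for $E=0$. Let $\fQ'$ be the pull-back of $\fQ_{m,2}$ under this map.

The nearby quotients of $\cO_X^{\oplus (r+1)}$ are uniquely of the form
$$V = \C[z]/(z^2+c_1z+c_0), \qquad f_0 \mapsto 1, \qquad (x,y,f_1, \dots, f_r) \mapsto u + zw,$$
with row vectors $u,w \in \C^{r+2}$ near $0$. Put
$$\Theta(x,y,t_1,\dots,t_r) = (1,t_1,\dots,t_r)(M+E),$$
and write $\Theta(u+zw) = \Theta_0 + z\Theta_1$ in $V^{\oplus r}$. Then $\fQ'$ is defined by $\Theta_0 = \Theta_1 = 0$. We can write $\Theta_1 = wN$ for an $(r+2) \times r$ matrix $N$. At $w=0$, the vector $\Theta_0$ is the value of $\Theta$ at $u$, and $N$ is its Jacobian matrix there. At $u=w=0$, the affine map $E \mapsto (\Theta_0, N)$ is surjective. So the entries of $w$, $\Theta_0$ and $N$ form part of a coordinate system. Hence $\fQ'$ is the product of a smooth germ and the germ of
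$$Y_r = \{(w,N) \mid wN = 0\}$$
at a point $(0,N_0)$.

In the space of all $(w,N)$, the part $w \ne 0$ of $Y_r$ is smooth of codimension $r$, and the part $w=0$ has codimension $r+2$. So $Y_r$ is an irreducible complete intersection. Its singular locus is $\{w=0, \ \rk N < r\}$, which has codimension $5$ in $Y_r$. Thus $Y_r$ is normal and Gorenstein. It is the birational image of the completely reducible homogeneous bundle $\cO(-1) \oplus \Omega^1(1)^{\oplus r}$ on $\Pee^{r+1}$. So it has rational singularities by Kempf's theorem on collapsings \cite{Kem}.

Finally, $\ker(I_\xi \to W)$ is generated at $s$ by $xf_0, yf_0, f_1, \dots, f_r$. Its relations are generated by $y(xf_0) = x(yf_0)$ and by $r$ relations which reduce to the columns of $N_0$ modulo $\mathfrak m_s$. So it has $r+2-\rk N_0$ minimal generators. Hence $(0,N_0)$ is singular exactly in case (2).
\end{proof}

Together with Theorem~\ref{thm_iso} and Proposition~\ref{m1}, this proves Theorem~\ref{intro_2}~(iii).

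\begin{proof}[Proof of Theorem~\ref{intro_2}~(i)]
Since $\gamma \ge 1$, we have $\fI_{m,0} = S^{[m]}$, which is smooth. It is classical that $\fI_{0,n} = X^{[n]}$ is smooth if and only if $n \le 3$. If $g \ge 1$ or $m \le 1$, then $\fI_{m,1} = \fQ_{m,1}$ is smooth by Theorem~\ref{thm_blowup}.

Let $g=0$, $n=1$ and $m \ge 2$. In the proof of Proposition~\ref{sharp}, replace $(\iota,\varphi)$ by $(\iota, t\varphi)$. This gives a flat family which lies outside $\fQ_{m,1}$ for $t \ne 0$, and in the component $\fQ_{m,1} = \overline{\fU}$ for $t=0$. So two components meet, and $\fI_{m,1}$ is singular.

Let $m \ge 1$ and $n \ge 2$. Take a singular point of $\fI_{1,2}$, and add $m-1$ fibers and $n-2$ points, all disjoint. At a disjoint union, the germ of the Hilbert scheme is the product of the germs at the pieces. So we obtain a singular point of $\fI_{m,n}$.
\end{proof}

\section{\bf The moduli space $\fI_{m,\gamma}$}
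\label{sect_wall}

We now describe what happens at the first value of $n$ for which $\Phi$ is not an isomorphism. Let $\mathcal G \subset {\rm Pic}^\gamma(X/S)$ be the reduced closed subscheme of pairs $(s,L)$ with $h^0(L) \ge 2$. By the minimality of $\gamma$, every such $L$ is globally generated and has $h^0(L)=2$.

\begin{proposition} \label{wall}
Let $m \ge 2$.

{\rm (i)} The ideals in $\fI_{m,\gamma} \setminus \fQ_{m,\gamma}$ are exactly the kernels of the maps $\mu^*I_\zeta \to L$ adjoint to surjections $I_\zeta \to \mu_*L \cong \cO_s^{\oplus 2}$, where $\zeta \in S^{[m-1]}$ and $(s,L) \in \mathcal G$.

{\rm (ii)} The irreducible components of $\fI_{m,\gamma}$ not contained in $\fQ_{m,\gamma}$ correspond bijectively to the irreducible components $\mathcal G'$ of $\mathcal G$, and have dimension $2m-1+\dim \mathcal G'$.
\end{proposition}
\begin{proof}
(i) Let $Z \in \fI_{m,\gamma} \setminus \fQ_{m,\gamma}$. By Lemma~\ref{sigma}, $h^1(\omega|_Z) < m$. In (\ref{filt}), exactly $m$ of the $D_i$ are fibers, and the others are finite of total length $\gamma$. So at most one of the maps $H^0(\omega_{F_i}) \to H^0(\omega|_{D_i})$ is not surjective, and its cokernel has dimension $1$. Since (\ref{key.1}) is surjective, the ranks of the connecting homomorphisms of (\ref{key.2}) add up to at most $1$. Hence $h^1(\omega|_Z) = m-1$, and $\zeta = \sigma(Z)$ has length $m-1$.

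The sheaf $\cO_Z$ is pure. Otherwise, its pure quotient would define a point of $\fI_{m,n'}$ with $n' < \gamma$, where $n' \ge 0$ by (\ref{filt}). Theorem~\ref{thm_iso} would then give $Z \in \fQ_{m,\gamma}$. So $L = \mu^*I_\zeta/I_Z$ is pure, with $[L] = \beta$ and $\eps(L) = \gamma$. It is therefore a line bundle of degree $\gamma$ on a fiber $\mu^{-1}(s)$. It is generated by the image of $I_\zeta \to \mu_*L$, which must have dimension at least $2$. Thus $(s,L) \in \mathcal G$ and this map is surjective.

Conversely, each kernel in the statement defines a point $Z \in \fI_{m,\gamma}$ with $\cO_Z$ pure. As $\gamma>0$, it does not lie in $\fQ_{m,\gamma}$. Note that $Z$ determines $\zeta = \sigma(Z)$, the pair $(s,L)$, and the surjection up to a scalar.

(ii) Give $\mathfrak P = \fI_{m,\gamma} \setminus \fQ_{m,\gamma}$ the reduced structure. Over $\mathfrak P$, the schemes $\sigma(Z)$ have constant length, so they form a flat family. Hence the sheaves $L$ form a flat family, and define a morphism $\mathfrak P \to \mathcal G$. \'Etale locally on $\mathcal G$, there is a Poincar\'e bundle $\mathcal L$, and $\fS_{m-1}(\mu_*\mathcal L)$ maps onto $\mathfrak P$ with fibers $\C^*$. By Lemma~\ref{surj}, $\mathfrak P \to \mathcal G$ is open. So it suffices to show that $\fS_{m-1}(\cO_s^{\oplus 2})$, which has pure dimension $2m$, is nonempty and irreducible.

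By (\ref{gens}), the locus where $I_\zeta$ has $r+1 \ge 3$ generators at $s$ has dimension at most $2(m-1) - r(r+1) + 2(r+1) < 2m$. The punctual Hilbert scheme of length $l$ has dimension $l-1$ \cite{Bri}. So the locus where $I_\zeta$ has two generators and colength $l \ge 2$ at $s$ has dimension at most $2(m-1-l) + (l-1) + 4 < 2m$. What remains is the locus where $s$ is a reduced point of $\zeta$, and this is nonempty and irreducible.
\end{proof}

With Theorem~\ref{thm_irr}, this lists all the components of $\fI_{m,n}$ for $n \le \min(\gamma, 8)$. For example, let $m \ge 2$. If $g=0$, then $\fI_{m,1}$ has two components, of dimensions $2m+3$ and $2m+1$. If $g=1$, then $\fI_{m,2}$ has two components, of dimensions $2m+6$ and $2m+2$.

Finally, we determine the scheme $\fI_{m,1}$ in the case of \cite{KLQ} not covered by Theorem~\ref{intro_1}, namely for a Zariski-locally trivial $\Pee^1$-bundle.

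\begin{proposition} \label{genus0}
Let $X = \Pee(E)$ for a rank-$2$ vector bundle $E$ on $S$. Then
$$\fI_{m,1} \cong \Pee\big( \mathcal Ext^2(\cO_{\mathcal Z_{m+1}}, \cO_{S^{[m+1]} \times S}) \otimes E^\vee \big).$$
\end{proposition}
\begin{proof}
For a closed point $Z$, the nonempty $D_i$ in (\ref{filt}) are $m$ fibers and one reduced point. The proof of Lemma~\ref{key}, with $\cO_X$ in place of $\omega$, shows that $H^1(\cO_Z)=0$ and that $\cO_S \to \mu_*\cO_Z$ is surjective. So for $Z \in \fI_{m,1}(T)$, cohomology and base change gives $\mu_*\cO_Z = \cO_\eta$ with $\eta \in S^{[m+1]}(T)$.

The kernel $K$ of $\mu^*\cO_\eta \to \cO_Z$ is flat over $T$. Its fibers are pure of class $\beta$ with $\chi=0$, so they have the form $\cO_F(-1)$. Hence $K(1) = \mu^*\mathcal W$, where $\mathcal W = \mu_*K(1)$ is a flat family of length-$1$ sheaves on $S$. The inclusion of $K$ is adjoint to a map $\mathcal W \to \cO_\eta \otimes E$ which is nonzero over every point of $T$. Conversely, such a map gives a fiberwise injection $\mu^*\mathcal W(-1) \to \mu^*\cO_\eta$, whose cokernel defines a $T$-point of $\fI_{m,1}$. The two constructions are mutually inverse.

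The functor $\mathcal Ext^2(\cdot, \cO)$ is a duality on flat families of finite-length sheaves on $S$, and commutes with base change. It turns the maps above into the flat length-$1$ quotients of $\mathcal Ext^2(\cO_\eta, \cO) \otimes E^\vee$. These are represented by the stated projectivization.
\end{proof}

\end{document}
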